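# Uniqueness of multi-bump bound states by aligning the peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cao, Li and Luo that the semiclassical nonlinear Schrödinger equation has at most one family of positive solutions concentrating at $k$ given, possibly degenerate, critical points of the potential. We change variables so that the peaks of two solutions coincide, and only then subtract the solutions. One weak-compactness lemma in $H^1$ gives the location of the peaks, the error estimate and uniqueness. No Pohozaev identity, degree theory or pointwise estimate of the solutions is needed.

## 1. Introduction

Let $N\ge3$ and $2<p<2N/(N-2)$. Put $f(t)=|t|^{p-2}t$ and consider

$$-\varepsilon^2\Delta u+V(x)u=f(u),\qquad u\in H^1(\mathbb R^N).\tag{1}$$

Fix distinct points $a_1,\dots,a_k$, an exponent $m>1$ and real numbers $b_j\neq0$. We assume:

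**(V)** $V$ is bounded and continuous, $\inf V>0$, and $V$ is $C^1$ near each $a_j$, with
$$\nabla V(a_j+x)=\nabla P_j(x)+o(|x|^{m-1})\quad(x\to0),\qquad P_j(x)=b_j|x|^m .$$

Write $\|u\|_\varepsilon^2=\int(\varepsilon^2|\nabla u|^2+Vu^2)$. A family $u_\varepsilon$ *concentrates at* $\{a_1,\dots,a_k\}$ if there are points $\xi_{j,\varepsilon}\to a_j$ and nonzero, nonnegative functions $\Psi_j\in H^1(\mathbb R^N)$ such that

$$\Big\|u_\varepsilon-\sum_j\Psi_j\Big(\frac{\cdot-\xi_{j,\varepsilon}}{\varepsilon}\Big)\Big\|_\varepsilon=o(\varepsilon^{N/2}).\tag{2}$$

This is the notion of Cao and Heinz [2], on which [3] relies; see also [14, Definition A]. We do not need their normalization that $\Psi_j$ peaks at $0$. Section 5 shows that the customary pointwise definition implies (2).

Besides textbook facts about Sobolev spaces, we use two classical results on the limit equation. Both are also used in [3].

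**(F1)** [9, 12] For $\lambda>0$, every nonzero, nonnegative $H^1$ solution of $-\Delta Q+\lambda Q=f(Q)$ is a translate of $Q_\lambda=\lambda^{1/(p-2)}Q_1(\sqrt\lambda\,\cdot)$. The function $Q_1$ is smooth, positive and radial, with negative radial derivative away from $0$. It decays exponentially, together with its first and second derivatives. In particular, $\lambda\mapsto Q_\lambda\in H^1$ is locally Lipschitz.

**(F2)** [12, 16]; see also [5]. The kernel of $-\Delta+\lambda-f'(Q_\lambda)$ in $H^1$ is $\{\beta\cdot\nabla Q_\lambda:\beta\in\mathbb R^N\}$.

Put $U_j=Q_{V(a_j)}$.

**Theorem.** *Assume (V). Let $u_\varepsilon$ and $\tilde u_\varepsilon$ be families of positive solutions of (1) concentrating at $\{a_1,\dots,a_k\}$. Then:*

*(a) There are points $x_{j,\varepsilon}$ such that*
$$u_\varepsilon=\sum_jU_j\Big(\frac{\cdot-x_{j,\varepsilon}}\varepsilon\Big)+w_\varepsilon,\qquad |x_{j,\varepsilon}-a_j|=o(\varepsilon),\qquad\|w_\varepsilon\|_\varepsilon=O(\varepsilon^{N/2+m}).$$

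*(b) $u_\varepsilon=\tilde u_\varepsilon$ for all small $\varepsilon$.*

This contains Theorem 1.1 of Cao, Li and Luo [3]. They assume in addition that $V\in C^1(\mathbb R^N)$ and that the remainder in (V) is $O(|x|^m)$.

### Earlier proofs

Grossi [10] proved uniqueness and exact multiplicity results for one peak. Cao and Heinz [2] treated $k$ nondegenerate critical points by a degree count. The theorem for all $k$ and all $m>1$ was proved in [3] with local Pohozaev identities, following Deng, Lin and Yan [7].

Later versions of that method, such as those in [4, 14], dispense with the amplitude parameters of [3]. They give the simplest route to the theorem that I know of. It has five parts:

1. an orthogonal decomposition and an invertibility estimate, to bound $w_\varepsilon$;
2. a local Pohozaev identity, with estimates of its boundary terms, to locate the peaks;
3. a blow-up analysis of $(u_\varepsilon-\tilde u_\varepsilon)/\|u_\varepsilon-\tilde u_\varepsilon\|_\infty$, using elliptic regularity;
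4. the difference of two Pohozaev identities, with further boundary estimates, to show that the blow-up limit vanishes;
5. uniform estimates and the maximum principle away from the peaks.

Work on related equations still subtracts Pohozaev identities [11, 13], or combines them with Morse index and degree computations [6].

### What is new

The contribution is the proof. The five parts are replaced by two applications of Lemma 2 below, which is no harder than the invertibility estimate in part 1. Solutions are used only as weak $H^1$ solutions, and there are no case distinctions in $m$ or $p$.

The reason for the saving is as follows. Suppose that, after rescaling, the peaks of two solutions differ by $h$. The difference of the solutions then has size $|h|$ and lies, to leading order, in the kernel described in (F2). The potential affects it only at order $\varepsilon^m|h|$. This is hidden by the linearization error $o(|h|)$, which is why earlier proofs use an exact identity to detect it. Once the peaks are aligned, the difference itself is $O(\varepsilon^m|h|)$. The linearization error becomes negligible, and the ordinary solvability condition for the linearized equation forces $h=0$.

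Several ingredients are standard. The compactness argument and the solvability condition come from Lyapunov–Schmidt theory [8]. Ground states with the potential frozen at the peak are used in [1]. Viewing each bump in its own frame is in the spirit of Magnus's existence proof [15]. To my knowledge, aligning two multi-bump solutions, and thereby reducing the whole theorem to one lemma, is new.

## 2. Notation and the choice of centres

We rescale by setting $u(y)=u_\varepsilon(\varepsilon y)$ and $V_\varepsilon(y)=V(\varepsilon y)$, and we usually omit the index $\varepsilon$. Equation (1) becomes $S(u)=0$, where
$$S(v)=-\Delta v+V_\varepsilon v-f(v)\in H^{-1}.$$
Let $\|\cdot\|$ be the $H^1$ norm. Then $\|g\|_\varepsilon$ is comparable to $\varepsilon^{N/2}\|g(\varepsilon\,\cdot)\|$. "Exponentially small" means $O(e^{-\kappa/\varepsilon})$ for some $\kappa>0$.

Put $G_{j,r}(x)=r^{1-m}\nabla V(a_j+rx)$. By (V), we can fix $\delta>0$ so that the balls $B_{3\delta}(a_j)$ are disjoint and

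$$|G_{j,r}(x)|\le C|x|^{m-1}\ \text{ for }|x|<3\delta/r,\qquad G_{j,r}\to\nabla P_j\ \text{ locally uniformly as }r\to0.\tag{3}$$

We mark the centre of a bump by the vanishing of the local moment
$$M_z(v)=\int_{|y|<1}y\,v(z+y)\,dy .$$

**Lemma 1.** *If the solutions $u_\varepsilon$ satisfy (2), then for small $\varepsilon$ there are points $y_j$ such that*
$$\varepsilon y_j\to a_j,\qquad M_{y_j}(u)=0,\qquad \|u-W\|\to0,\quad\text{where } W=\sum_jU_j(\cdot-y_j).$$

*Proof.* Let $y_j^0=\xi_{j,\varepsilon}/\varepsilon$. By (2), $u(\cdot+y_j^0)\to\Psi_j$ weakly in $H^1$ and strongly in $L^p_{\rm loc}$. Hence $-\Delta\Psi_j+V(a_j)\Psi_j=f(\Psi_j)$. By (F1), after shifting $y_j^0$ by a fixed vector we may assume $\Psi_j=U_j$.

Let $\eta(y)=(1-|y|^2)_+$. The $C^1$ function $F(z)=\int\eta(y-z)\,u(y_j^0+y)\,dy$ has gradient $2M_{y_j^0+z}(u)$. It converges uniformly on $|z|\le1$ to $F_0=\eta*U_j$. For $z\ne0$,
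$$2\big(F_0(0)-F_0(z)\big)=\int\big(\eta(y)-\eta(y-z)\big)\big(U_j(y)-U_j(y-z)\big)\,dy>0,$$
because $\eta$ and $U_j$ are both radially decreasing. So a maximizer $z_\varepsilon$ of $F$ on $|z|\le1$ tends to $0$, and is therefore a critical point. Take $y_j=y_j^0+z_\varepsilon$. ∎

Let $D_j=B_{\delta/\varepsilon}(y_j)$, and let $\Omega_j\supset D_j$ be the set of points whose nearest centre is $y_j$. The sets $\Omega_j$ partition $\mathbb R^N$ up to a null set. Outside $D_j$, the bump $Q_\lambda(\cdot-y_j)$ is exponentially small in $H^1$ and in $L^p$, uniformly for $\lambda$ near $V(a_j)$.

## 3. The comparison lemma

Call a function $q$ on $\mathbb R^N$ *tilted* if there is a vector $\nu\ne0$ such that $q(y)>q(-y)$ whenever $\nu\cdot y>0$.

**Lemma 2.** *Let $u,y_j,W$ be as in Lemma 1, and let $q_1,\dots,q_k$ be fixed continuous functions of polynomial growth. Suppose that, along a sequence $\varepsilon\to0$, functions $v\in H^1$ and numbers $\sigma>0$ satisfy $\|v-W\|\to0$, $M_{y_j}(v)=O(\sigma)$ for all $j$, and*

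$$\sigma^{-1}S(v)=\sum_j(q_jU_j)(\cdot-y_j)+o(1)\quad\text{in }H^{-1}.\tag{4}$$

*Then $\|u-v\|=O(\sigma)$, and none of the $q_j$ is tilted.*

*Proof.* Put $\rho=\|v-u\|+\sigma$ and $\phi=(v-u)/\rho$. Every subsequence has a further subsequence along which
$$\sigma/\rho\to\theta\in[0,1],\qquad\phi(\cdot+y_j)\rightharpoonup\phi_j\ \text{ in }H^1\text{ for each }j.$$

Write $f(v)-f(u)=c\,(v-u)$ with $c=\int_0^1f'(u+s(v-u))\,ds$. Both $(1_{\Omega_j}u)(\cdot+y_j)$ and $(1_{\Omega_j}v)(\cdot+y_j)$ tend to $U_j$ in $L^p$. The map $g\mapsto f'(g)=(p-1)|g|^{p-2}$ is continuous from $L^p$ to $L^{p/(p-2)}$. Hence $(1_{\Omega_j}c)(\cdot+y_j)\to f'(U_j)$ in $L^{p/(p-2)}$.

Now compute $(S(v)-S(u))/\rho$. By (4) and the Hölder and Sobolev inequalities,

$$-\Delta\phi+V_\varepsilon\phi=\sum_jf'\big(U_j(\cdot-y_j)\big)\phi+\theta\sum_j(q_jU_j)(\cdot-y_j)+o(1)\quad\text{in }H^{-1}.\tag{5}$$

Translating by $y_j$ and passing to the limit gives

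$$-\Delta\phi_j+V(a_j)\phi_j-f'(U_j)\phi_j=\theta\,q_jU_j.\tag{6}$$

Suppose that $\theta=0$. Then $\phi_j=\beta_j\cdot\nabla U_j$ by (F2), and $M_0(\phi_j)=\lim M_{y_j}(v)/\rho=0$. Thus
$$0=\beta_j\cdot M_0(\phi_j)=\int_{|y|<1}(\beta_j\cdot y)^2\,\frac{U_j'(|y|)}{|y|}\,dy .$$
Since the radial derivative $U_j'$ is negative, $\beta_j=0$. So $\phi_j=0$ for every $j$. Testing (5) with $\phi$, and using Rellich's theorem and the decay of $U_j$, we get
$$\int\big(|\nabla\phi|^2+V_\varepsilon\phi^2\big)=\sum_j\int f'(U_j)\,\phi(\cdot+y_j)^2+o(1)\to0 .$$
This contradicts $\|\phi\|=1-\sigma/\rho\to1$.

Hence every limit $\theta$ is positive, which means that $\|u-v\|=O(\sigma)$. Finally, test (6) with the kernel element $\nu\cdot\nabla U_j$. Since $\theta>0$, for every $\nu\neq0$ we obtain
$$0=\int q_jU_j\,\nu\cdot\nabla U_j=\int_{\nu\cdot y>0}\big(q_j(y)-q_j(-y)\big)\,U_j\,\nu\cdot\nabla U_j\,dy .$$
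On this half-space $\nu\cdot\nabla U_j<0$, so $q_j$ is not tilted. ∎

## 4. Proof of the theorem

Take $y_j$ and $W$ from Lemma 1, and put $x_j=\varepsilon y_j$.

### (a) Comparison with a sum of ground states

We must show that

$$|x_j-a_j|=o(\varepsilon),\qquad\|u-W\|=O(\varepsilon^m).\tag{7}$$

It suffices to prove this along a subsequence of an arbitrary sequence $\varepsilon\to0$. Set
$$r=\max\{\varepsilon,|x_1-a_1|,\dots,|x_k-a_k|\},\qquad\sigma=\varepsilon r^{m-1}\ge\varepsilon^m .$$
Then $r\to0$. Pass to a subsequence along which $(x_j-a_j)/r\to z_j$ and $\varepsilon/r\to t\in[0,1]$.

Let $v=\sum_jv_j$, where $v_j=Q_{V(x_j)}(\cdot-y_j)$. By (F1) and (3),

$$\|v-W\|\le C\sum_j|V(x_j)-V(a_j)|\le Cr^m.\tag{8}$$

By symmetry $M_{y_j}(v_j)=0$, so $M_{y_j}(v)$ is exponentially small. Moreover,
$$S(v)=\sum_j\big(V_\varepsilon-V(x_j)\big)v_j+\Big[\sum_jf(v_j)-f(v)\Big].$$
On $\Omega_j$ the bracket is bounded by $C\sum_{i\ne j}v_i$, since $f$ is locally Lipschitz. So the bracket is exponentially small in $L^2$, and in particular $o(\sigma)$.

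For $|y|<\delta/\varepsilon$,
$$\frac{V(x_j+\varepsilon y)-V(x_j)}{\sigma}=\int_0^1G_{j,r}\Big(\frac{x_j-a_j+s\varepsilon y}{r}\Big)\cdot y\,ds .$$
By (3), this quotient is bounded by $C(1+|y|)^m$ and converges pointwise to
$$q_j(y)=\int_0^1\nabla P_j(z_j+sty)\cdot y\,ds=\begin{cases}b_j\big(|z_j+ty|^m-|z_j|^m\big)/t,&t>0,\\ \nabla P_j(z_j)\cdot y,&t=0.\end{cases}$$
For $|y|\ge\delta/\varepsilon$ the quotient is bounded by $C\varepsilon^{-m}\le C|y|^m$, because $V$ is bounded. Dominated convergence in $L^2$ now gives (4), so Lemma 2 applies.

If $z_j\ne0$, then $q_j$ is tilted, with $\nu=b_jz_j$. Hence every $z_j$ is zero, that is, $|x_j-a_j|=o(r)$ for all $j$. By the definition of $r$, eventually $r=\varepsilon$ and $\sigma=\varepsilon^m$. Lemma 2 also gives $\|u-v\|=O(\varepsilon^m)$. Together with (8), this proves (7).

### (b) Comparison with the other solution

Let $\tilde u,\tilde y_j,\tilde W$ be the corresponding objects for $\tilde u_\varepsilon$. By (7) for both families, $h_j:=\tilde y_j-y_j\to0$. Put $|h|=\max_j|h_j|$.

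*Aligning the peaks.* Fix $\chi\in C_c^\infty(B_{3\delta}(0))$ with $\chi=1$ on $B_{2\delta}(0)$, and define
$$\Phi(y)=y+\sum_j\chi(\varepsilon y-a_j)\,h_j,\qquad v=\tilde u\circ\Phi .$$
Since $\nabla V$ is bounded on the balls $B_{3\delta}(a_j)$,

$$|D\Phi-I|+|V_\varepsilon-V_\varepsilon\circ\Phi|\le C\varepsilon|h|\quad\text{on }\mathbb R^N.\tag{9}$$

In particular, for small $\varepsilon$ the map $\Phi$ is a diffeomorphism of $\mathbb R^N$, and composition with $\Phi^{\pm1}$ is uniformly bounded on $H^1$.

On $D_j$ the map $\Phi$ is translation by $h_j$. Hence $M_{y_j}(v)=M_{\tilde y_j}(\tilde u)=0$. Also, $U_j(\Phi(\cdot)-\tilde y_j)$ and $U_j(\cdot-y_j)$ agree on $D_j$ and are exponentially small in $H^1$ outside it. So $\tilde W\circ\Phi-W$ is exponentially small in $H^1$, and (7) for $\tilde u$ gives

$$\|v-W\|=O(\varepsilon^m).\tag{10}$$

Suppose that $u\ne\tilde u$ along a sequence $\varepsilon\to0$. Since $v=\tilde u$ when $h=0$, the number
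$$\tau=|h|+\|u-v\|$$
is positive. Put $\sigma=\varepsilon^m\tau$, and pass to a subsequence along which $h_j/\tau\to d_j$.

*The residual.* Change variables in the weak form of $S(\tilde u)=0$. With $J=\det D\Phi$ and $A=J\,(D\Phi^TD\Phi)^{-1}$, this gives
$$-\operatorname{div}(A\nabla v)+J\big((V_\varepsilon\circ\Phi)v-f(v)\big)=0 .$$
Therefore
$$S(v)=(V_\varepsilon-V_\varepsilon\circ\Phi)v+\operatorname{div}\big((A-I)\nabla v\big)+(1-J)\big((V_\varepsilon\circ\Phi)v-f(v)\big).$$

The coefficients $A-I$ and $1-J$ are $O(\varepsilon\tau)$ by (9), and they vanish on $\bigcup_jD_j$. Outside these balls, (10) shows that the norms $\|v\|_{L^2}$, $\|\nabla v\|_{L^2}$ and $\|f(v)\|_{L^{p/(p-1)}}=\|v\|_{L^p}^{p-1}$ are $O(\varepsilon^m)$. So the last two terms are $O(\varepsilon\sigma)$ in $H^{-1}$. By (9) and (10), replacing $v$ by $W$ in the first term also costs $O(\varepsilon\sigma)$. Thus
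$$\sigma^{-1}S(v)=\sigma^{-1}(V_\varepsilon-V_\varepsilon\circ\Phi)\,W+O(\varepsilon)\quad\text{in }H^{-1}.$$

For $|y|<\delta/\varepsilon$,
$$\frac{(V_\varepsilon-V_\varepsilon\circ\Phi)(y_j+y)}{\sigma}=-\int_0^1G_{j,\varepsilon}\Big(\frac{x_j-a_j}{\varepsilon}+y+sh_j\Big)\cdot\frac{h_j}{\tau}\,ds .$$
By (3) and (7), this quotient is bounded by $C(1+|y|)^{m-1}$ and converges pointwise to
$$q_j(y)=-\nabla P_j(y)\cdot d_j=-mb_j|y|^{m-2}\,y\cdot d_j .$$
For $|y|\ge\delta/\varepsilon$ the quotient is bounded by $C\varepsilon^{1-m}\le C|y|^{m-1}$, by (9). Dominated convergence again gives (4), so Lemma 2 applies.

*Conclusion.* If $d_j\neq0$, then $q_j$ is tilted, with $\nu=-b_jd_j$. Hence every $d_j$ is zero, that is, $|h|=o(\tau)$. Lemma 2 also gives $\|u-v\|=O(\varepsilon^m\tau)=o(\tau)$. Adding the two estimates yields $\tau=o(\tau)$, a contradiction. The theorem is proved. ∎

## 5. Two remarks

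Neither remark is used in the proof above.

**Nondegenerate critical points.** Apart from (3), the form of $P_j$ was used only to see that $q_j$ is tilted. Suppose instead that $m=2$ and $P_j(x)=\frac12H_jx\cdot x$, with $H_j$ symmetric and invertible. The odd part of $q_j$ is then $H_jz_j\cdot y$ in (a) and $-H_jd_j\cdot y$ in (b). So $q_j$ is again tilted unless $z_j$, respectively $d_j$, is zero. For bounded potentials, the same proof therefore gives the uniqueness theorem of Cao and Heinz [2], including saddle points.

**The pointwise definition of concentration.** Suppose that the positive solutions $u_\varepsilon$ are uniformly bounded and have local maxima at points $\xi_{j,\varepsilon}\to a_j$. Suppose also that for each $\gamma>0$ there is $R$ such that $u_\varepsilon\le\gamma$ outside $\bigcup_jB_{R\varepsilon}(\xi_{j,\varepsilon})$ for small $\varepsilon$. Then (2) holds, by the following standard argument.

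Put $y_j=\xi_{j,\varepsilon}/\varepsilon$ and $\mu^2=\frac12\inf V$, with $\mu>0$. Define $W$ and $\Omega_j$ from these points. For large $R$ we have $-\Delta u+\mu^2u\le0$ outside $\bigcup_jB_R(y_j)$, so comparison gives $u\le C\sum_je^{-\mu|y-y_j|}$.

By interior estimates, $u(\cdot+y_j)$ is precompact in $C^1_{\rm loc}$. Each limit is a nonnegative, exponentially decaying solution of the limit equation. It has a critical point at $0$, where its value is at least $(\inf V)^{1/(p-2)}$. By (F1) it equals $U_j$.

Dominated convergence on each $\Omega_j$ now gives $u-W\to0$ in $L^2$. Hence
$$(-\Delta+V_\varepsilon)(u-W)=f(u)-f(W)-S(W)\to0\quad\text{in }L^2 .$$
So $\|u-W\|\to0$, which is (2).
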